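\documentclass[oneside,12pt]{amsart}

\usepackage{amscd,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Twisted one-forms]{Twisted one-forms and liftings of Enriques surfaces}
\author{Claude}
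\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schr\"oer's theorem that the miniversal deformation of
an Enriques surface in characteristic two has a regular base that is flat over the
Witt vectors, and that the surface fails to lift modulo four exactly if it is
exceptional or supersingular. Non-liftability comes from a single computation with
the \v{C}ech cocycle of Deligne and Illusie, twisted by the dualizing sheaf.
Flatness is obtained from Kodaira--Spencer classes, without appeal to known
liftings to characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $Y$ be an Enriques surface over a perfect field $k$ of characteristic two.
Write $W$ for the ring of Witt vectors, $W_2=W/4W$ for its truncation, and
$\foY\ra\Spf(A)$ for the miniversal formal deformation of $Y$ over $W$.
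If $Y$ has no non-zero vector fields, then $A$ is a power series ring over $W$.
Vector fields do exist on the \emph{supersingular} surfaces of Bombieri and
Mumford \cite{BM}, and on the \emph{exceptional} surfaces of Ekedahl and
Shepherd-Barron \cite{ES}. The ring $A$ was described by Ekedahl, Hyland and
Shepherd-Barron \cite{EHS} in the first case, and Schr\"oer settled the second.
The aim of this paper is a simpler proof for his result (\cite{Sch}, Theorem 7.2).
To state it, let $e(A)=\sup\{i\mid 2\in\maxid_A^i\}$ be the absolute
ramification index.

\begin{maintheorem}
(See \ref{main}.)
The ring $A$ is regular and $W$-flat, and its dimension is $11$ or $12$.
The following four conditions are equivalent:
\begin{enumerate}
\item $Y$ is exceptional or supersingular.
\item $Y$ admits no lifting to $W_2$.
\item $e(A)\geq 2$.
\item $\dim(A)=12$.
\end{enumerate}
\end{maintheorem}

The crucial point is that a classical exceptional surface does not lift to $W_2$.
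Its Hodge--de Rham spectral sequence degenerates, so the usual test of Deligne and
Illusie \cite{DI} gives nothing. In \cite{Sch} the obstruction is interpreted, via
gerbes, as a Yoneda class. This class is shown to be non-zero by comparing the
cohomology of $\Theta_Y$ with that of the dual of the Frobenius pushforward of
$\Omega^1_Y$. The comparison uses duality for Frobenius, local duality, and the
filtration of $\Omega^1_Y$ given by the conductrix.

We observe that these steps can be omitted if one twists the construction of
Deligne and Illusie by $\omega_Y$. A vector field is a section of
$\Omega^1_Y\otimes\omega_Y$. Since $H^1(Y,\O_Y)=0$, a lifting to $W_2$ turns a
non-zero vector field into a global section of
$\Omega^1_Y\otimes\omega_Y^{\otimes 2}\simeq\Omega^1_Y$ that is not exact for the
canonical connection $\nabla$ on $\omega_Y^{\otimes 2}\simeq\O_Y$. But up to
scalars there is only one global one-form, and this is $\nabla(1)$. The same
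computation covers supersingular surfaces, and works in any dimension and any
characteristic $p>0$:

\begin{maintheorem}
(See \ref{vanishing}.)
Let $\shL$ be an invertible sheaf on a smooth scheme $Y$ that lifts to $W/p^2W$.
Suppose that all global sections of $\Omega^1_Y\otimes\shL^{\otimes p}$ are locally
exact for the canonical connection $\nabla$, and that $\nabla$ is injective on
$H^1(Y,\shL^{\otimes p})$. Then $H^0(Y,\Omega^1_Y\otimes\shL)=0$.
\end{maintheorem}

Twisting by invertible sheaves is an old idea. It underlies Raynaud's proof of
Kodaira vanishing in \cite{DI}, and was applied to torsion sheaves by Pink and
Roessler \cite{PR}. Closest to our argument is the work of Esnault and Ogus
(\cite{EO}, Section 3), who express the Hodge cohomology of a $p$-torsion sheaf
through the connection $d+\nabla(1)$. Our criterion is a degree-one variant of
their comparison, and what we add is its application to $\shL=\omega_Y$ on an
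Enriques surface.

Regularity of $A$ follows from non-liftability by looking at one power series, as
in \cite{Sch}, Proposition 3.3. Flatness then means that $Y$ lifts formally to
characteristic zero. This is a theorem of Liedtke \cite{Li}, proved with projective
models of the canonical covering and simultaneous resolution of singularities.
We give a direct argument instead. Its ingredients are the pairing of
$H^1(\Theta)$ with $dH^1(\O)$, used for supersingular surfaces in \cite{EHS},
Section 4, and the classes in $H^1(\Theta)$ attached to $(-2)$-curves, which go
back to Burns and Wahl \cite{BW}.

\medskip
The plan of the paper is this: Section \ref{Forms} contains the vanishing
criterion. In Section \ref{Enriques} we list the facts on Enriques surfaces that
we take from the literature, and prove non-liftability. Section \ref{KS} prepares
the proof of flatness; a reader who grants Liedtke's theorem may skip it.
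The main theorem is deduced in Section \ref{Miniversal}.

%===========================================================
\section{Twisted one-forms}
\label{Forms}

In this section, $Y$ is a smooth separated scheme over a perfect field $k$ of
characteristic $p>0$, and $W_2=W/p^2W$. For each invertible sheaf $\shL$ we have
the \emph{canonical connection}
$$
\nabla:\shL^{\otimes p}\lra\Omega^1_Y\otimes\shL^{\otimes p},\qquad
f\,e^{\otimes p}\longmapsto df\otimes e^{\otimes p},
$$
where $e$ is any local generator of $\shL$. Sections of its image sheaf are called
\emph{locally exact}.

\begin{theorem}
\label{vanishing}
Suppose that $Y$ lifts to $W_2$, and that the following two conditions hold:
\begin{enumerate}
\item[(a)] Every global section of $\Omega^1_Y\otimes\shL^{\otimes p}$ is locally exact.
\item[(b)] The map
$\nabla:H^1(Y,\shL^{\otimes p})\ra H^1(Y,\Omega^1_Y\otimes\shL^{\otimes p})$ is injective.
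\end{enumerate}
Then $H^0(Y,\Omega^1_Y\otimes\shL)=0$.
\end{theorem}

\begin{proof}
We first recall the cocycle from the proof of \cite{DI}, Theorem 2.1.
Fix a lifting $\tilde Y$ and an affine open covering $Y=\bigcup U_i$. By smoothness,
the absolute Frobenius of $U_i$ lifts to an endomorphism $F_i$ of the corresponding
open set in $\tilde Y$, compatible with the Frobenius of $W_2$. For a local
function $f$ with lift $\tilde f$, write $F_i^*(\tilde f)=\tilde f^p+p\,u_i(\tilde f)$.
Both the pullback $F_i^*$ on one-forms and the difference $F_j^*-F_i^*$ on functions
are divisible by $p$. Dividing gives $p$-linear maps
\begin{align*}
\zeta_i&:\Omega^1_{U_i}\lra\Omega^1_{U_i}, &
g\,df&\longmapsto g^p\bigl(f^{p-1}df+du_i(\tilde f)\bigr),\\
h_{ij}&:\Omega^1_{U_{ij}}\lra\O_{U_{ij}}, &
g\,df&\longmapsto g^p\bigl(u_j(\tilde f)-u_i(\tilde f)\bigr).
\end{align*}
By $p$-linearity, the rules
$\zeta_i(\alpha\otimes e)=\zeta_i(\alpha)\otimes e^{\otimes p}$ and
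$h_{ij}(\alpha\otimes e)=h_{ij}(\alpha)e^{\otimes p}$ do not depend on the local
generator $e$. They define maps from $\Omega^1_Y\otimes\shL$ to
$\Omega^1_Y\otimes\shL^{\otimes p}$ over $U_i$, and to $\shL^{\otimes p}$ over
$U_{ij}$. The formulas show
$$
h_{ij}+h_{jl}=h_{il}\qquad\text{and}\qquad\zeta_j-\zeta_i=\nabla\circ h_{ij}.
$$
Modulo locally exact forms, and after trivializing $\shL$, the map $\zeta_i$ is the
inverse Cartier operator $g\,df\mapsto g^pf^{p-1}df$. The latter is injective
(\cite{Ka}, Theorem 7.2). So $\zeta_i(\theta)$ is locally exact only if $\theta=0$.

Now let $\theta$ be a global section of $\Omega^1_Y\otimes\shL$. The $h_{ij}(\theta)$
form a cocycle with values in $\shL^{\otimes p}$, which $\nabla$ sends to the
coboundary $\zeta_j(\theta)-\zeta_i(\theta)$. By (b) we have
$h_{ij}(\theta)=s_j-s_i$ for some $s_i\in\Gamma(U_i,\shL^{\otimes p})$.
Hence the local sections
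$$
\zeta_i(\theta)-\nabla(s_i)
$$
agree on the overlaps, and define a global section of
$\Omega^1_Y\otimes\shL^{\otimes p}$. It is locally exact by (a). Then every
$\zeta_i(\theta)$ is locally exact, and therefore $\theta=0$.
\end{proof}

%===========================================================
\section{Vector fields on Enriques surfaces}
\label{Enriques}

For the rest of the paper the characteristic is $p=2$. A smooth proper surface $Y$
with $h^0(\O_Y)=1$ is an \emph{Enriques surface} if $\omega_Y$ is numerically
trivial and $b_2=10$. Over an algebraically closed field, $\Pic^\tau_Y$ is one of
the group schemes $\mu_2$, $\ZZ/2\ZZ$, $\alpha_2$, and $Y$ is accordingly called
\emph{ordinary}, \emph{classical} or \emph{supersingular}. The conductor for the
normalization of the canonical double covering is the preimage of an effective
divisor $C\subset Y$, the \emph{conductrix}, and $Y$ is \emph{exceptional} if
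$H^1(\O_{2C})\neq 0$. Over other fields, these attributes refer to the base-change
to the algebraic closure.

We use the following known facts, stated over an algebraically closed field.
A $(-2)$-curve is a smooth rational curve with selfintersection $-2$.

\begin{enumerate}
\item[(F1)] (Bombieri and Mumford \cite{BM}, \S3.)
We have $\chi(\O_Y)=1$, $c_2=12$ and $\omega_Y^{\otimes 2}\simeq\O_Y$.
If $Y$ is classical, then $h^1(\O_Y)=h^2(\O_Y)=0$ and $\omega_Y\not\simeq\O_Y$.
Otherwise $h^1(\O_Y)=h^2(\O_Y)=1$ and $\omega_Y\simeq\O_Y$.
If $Y$ is supersingular, Frobenius is zero on $H^1(Y,\O_Y)$.

\item[(F2)] (Illusie \cite{Il}, Chapter II, Proposition 7.3.8; compare
\cite{CD}, \S1.4 and \cite{EHS}, Section 4.)
We have $h^0(\Omega^1_Y)=0$ if $Y$ is ordinary, and $h^0(\Omega^1_Y)=1$ otherwise.
If $Y$ is supersingular, the map $d:H^1(Y,\O_Y)\ra H^1(Y,\Omega^1_Y)$ is injective.

\item[(F3)] (Ekedahl and Shepherd-Barron \cite{ES}, section ``Preliminaries''.)
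Ordinary surfaces are not exceptional. A classical surface has $h^0(\Theta_Y)=1$
if it is exceptional, and $h^0(\Theta_Y)=0$ if not. The conductrix of an
exceptional surface is supported on a normal crossing tree of $(-2)$-curves that
is not negative definite. In particular, it contains $(-2)$-curves $E,E'$ with
$(E\cdot E')=1$.
\end{enumerate}

The wedge product gives
$\Theta_Y\simeq\Omega^1_Y\otimes\omega_Y^{\vee}\simeq\Omega^1_Y\otimes\omega_Y$.
Thus $h^2(\Theta_Y)=h^0(\Theta_Y)$ by Serre duality, whereas Riemann--Roch yields
$\chi(\Theta_Y)=2\chi(\O_Y)-c_2=-10$. With the above facts we get, over any
ground field,
\begin{equation}
\label{numbers}
\bigl(h^0(\Theta_Y),h^1(\Theta_Y),h^2(\Theta_Y)\bigr)=
\begin{cases}
(1,12,1) & \text{if $Y$ is exceptional or supersingular;}\\
(0,10,0) & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}
\label{no lift}
Let $Y$ be an Enriques surface over a perfect field $k$.
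If $Y$ lifts to $W_2$, then $H^0(Y,\Theta_Y)=0$.
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed, and by \eqref{numbers} that $Y$ is
not ordinary. It suffices to check conditions (a) and (b) of
Theorem \ref{vanishing} for $\shL=\omega_Y$. Since $\shL^{\otimes 2}\simeq\O_Y$, the
vector space $H^0(Y,\Omega^1_Y\otimes\shL^{\otimes 2})$ is one-dimensional by (F2).
So for (a) we need only one non-zero locally exact global section.

Suppose $Y$ is classical. Then (b) holds because $H^1(Y,\O_Y)=0$. Let $s$ be a
nowhere vanishing section of $\shL^{\otimes 2}$, and write it locally as
$s=fe^{\otimes 2}$. If $\nabla(s)=0$, then $df=0$, so $f=g^2$ and
$s=(ge)^{\otimes 2}$. Square roots are unique in characteristic two, so the $ge$
glue to a trivialization of $\omega_Y$, contrary to (F1). Thus $\nabla(s)\neq 0$,
which gives (a).

Suppose $Y$ is supersingular. Then $\shL=\O_Y$ and $\nabla=d$, and (b) is part of
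(F2). Consider the exact sequence of abelian sheaves
$$
0\lra\O_Y\xrightarrow{\;f\mapsto f^2\;}\O_Y\stackrel{d}{\lra}d\O_Y\lra 0.
$$
Frobenius annihilates the non-zero group $H^1(Y,\O_Y)$, so $d\O_Y$ has a non-zero
global section. This gives (a).
\end{proof}

Note that the equality $h^0(\Omega^1_Y)=1$ used in the classical case is elementary.
All global one-forms are closed because $H^0(Y,\omega_Y)=0$, and only the zero form
is locally exact because $H^1(Y,\O_Y)=0$. So the Cartier operator is bijective on
$H^0(Y,\Omega^1_Y)$, and this space is spanned by the fixed vectors. These are the
logarithmic forms, which constitute the group $\Pic(Y)[2]=\ZZ/2\ZZ$.

%===========================================================
\section{Kodaira--Spencer classes}
\label{KS}

Our next task is to show that the miniversal deformation of an Enriques surface is
not confined to characteristic two. We begin with an observation on the normal
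sheaves $\shN_E$ of $(-2)$-curves.

\begin{lemma}
\label{curves}
Let $X$ be a smooth proper surface over an algebraically closed field, and
$E,E'\subset X$ be $(-2)$-curves with $(E\cdot E')=1$. Then the canonical map
$H^1(X,\Theta_X)\ra H^1(E,\shN_E)$ is non-zero.
\end{lemma}

\begin{proof}
Let $x$ be the point of intersection. The map $\Theta_X\ra\shN_E$ induces a
commutative diagram with exact rows
$$
\begin{CD}
0 @>>> \Theta_X @>>> \Theta_X(E') @>>> \Theta_X(E')|E' @>>> 0\\
@. @VVV @VVV @VVV\\
0 @>>> \shN_E @>>> \shN_E(E') @>>> \shN_E(E')|x @>>> 0.
\end{CD}
$$
The subbundle $\Theta_{E'}(E')\subset\Theta_X(E')|E'$ has degree $2-2=0$, so it has
a nowhere vanishing section $s$. The curves are transversal at $x$, hence $s$ has
non-zero image in $\shN_E(E')|x$. The connecting map for the lower row is injective,
because $\shN_E(E')$ has degree $-1$. So the connecting map for the upper row sends
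$s$ to a class with non-zero image in $H^1(E,\shN_E)$.
\end{proof}

Let $X$ be a smooth separated scheme over a ring $R$, and $\partial:R\ra R$ be a
derivation. It extends to derivations $\partial_i$ of $\O_{U_i}$ on the members of an
affine open covering. The differences $\partial_j-\partial_i$ are $R$-linear, and
define the \emph{Kodaira--Spencer class} $\kappa(\partial)\in H^1(X,\Theta_{X/R})$.

\begin{proposition}
\label{generic}
Let $X$ be an Enriques surface over a separably closed field $K$. If the vector
space $H^1(X,\Theta_{X/K})$ is spanned by Kodaira--Spencer classes, then
$H^2(X,\Theta_{X/K})=0$.
\end{proposition}

\begin{proof}
In light of \eqref{numbers}, there are two cases to exclude.

Suppose $X$ is supersingular, and represent a non-zero class $a\in H^1(X,\O_X)$ by
a cocycle $(a_{ij})$. The pairing
$$
H^1(X,\Theta_{X/K})\times H^1(X,\Omega^1_{X/K})\lra H^2(X,\O_X)
$$
is perfect by Serre duality, since $\omega_X\simeq\O_X$. Its value on
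$\kappa(\partial)$ and $da$ is given by the cocycle $(\partial_j-\partial_i)(a_{jl})$.
This is the coboundary of $b_{ij}=\partial_i(a_{ij})$, because
$$
b_{jl}-b_{il}+b_{ij}=\partial_j(a_{jl})-\partial_i(a_{il}-a_{ij})
=(\partial_j-\partial_i)(a_{jl}).
$$
Thus $da$ is orthogonal to a spanning set. Hence $da=0$, contrary to (F2).

Suppose $X$ is classical and exceptional. By (F3), the base-change $\bar X$ to the
algebraic closure contains $(-2)$-curves $E,E'$ with $(E\cdot E')=1$. The Picard
scheme of $X$ is \'etale because $H^1(X,\O_X)=0$. Since $K$ is separably closed,
this gives $\Pic(X)=\Pic(\bar X)$. Together with $h^0(\O_{\bar X}(E))=1$, we see
that $E$ is defined over $K$. Let $\shI\subset\O_X$ be its ideal. Each derivation
$\partial_i$, although not $K$-linear, induces an $\O_X$-linear map $\shI\ra\O_E$
over $U_i$, that is, a local section of $\shN_E=\uHom(\shI,\O_E)$. So the cocycle
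$\partial_j-\partial_i$ becomes a coboundary in $\shN_E$. Consequently the map
$H^1(X,\Theta_{X/K})\ra H^1(E,\shN_E)$ vanishes. It remains zero on $\bar X$,
contrary to Lemma \ref{curves}.
\end{proof}

\begin{proposition}
\label{not power series}
Let $Y$ be an Enriques surface over a perfect field $k$, with miniversal formal
deformation $\foY\ra\Spf(A)$ over $W$. Then the $W$-algebra $A$ is not isomorphic
to $k[[T_1,\ldots,T_{12}]]$.
\end{proposition}

\begin{proof}
Assume $A=k[[T_1,\ldots,T_{12}]]$. Then $h^1(\Theta_Y)=12$, so $h^2(\Theta_Y)=1$
by \eqref{numbers}.

We first recall why $\foY$ is algebraizable (compare \cite{Li}, Section 4).
Let $\shH$ be an ample sheaf on $Y$. If $Y$ is classical, it extends to $\foY$
because $H^2(Y,\O_Y)=0$. Otherwise $h^1(\O_Y)=h^2(\O_Y)=1$, so the deformations of
$\shH$ along $\foY$ have a hull of the form $A'=A[[t]]/(g)$. Here $A'/\maxid_AA'$ is
the local ring of the Picard scheme of $Y$ at $\shH$, hence equals $k[t]/(t^2)$.
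By Weierstrass preparation, $A'$ is free of rank two over $A$. Take the norm of the
versal invertible sheaf along $\foY\otimes_AA'\ra\foY$. It restricts to
$\shH^{\otimes 2}$ on $Y$, since over $k[t]/(t^2)$ the norm of $u+tv$ is $u^2$.
In both cases an ample sheaf extends. So $\foY$ is the formal completion of a smooth
projective $A$-scheme $Z$, by \cite{EGA}, Theorem 5.4.5.

By miniversality, the twelve classes $\kappa(\partial/\partial T_n)$ in
$H^1(Z,\Theta_{Z/A})$ restrict to a basis of $H^1(Y,\Theta_Y)$. So the base-change map
$$
H^i(Z,\Theta_{Z/A})\otimes_Ak\lra H^i(Y,\Theta_Y)
$$
is surjective for $i=1$. It is also surjective in the top degree $i=2$. According to
\cite{Ha}, Chapter III, Theorem 12.11, both maps are bijective and
$H^2(Z,\Theta_{Z/A})$ is free, necessarily of rank one. By the Nakayama Lemma, our
twelve classes generate $H^1(Z,\Theta_{Z/A})$.

Let $K$ be a separable closure of $\Frac(A)$. Then $X=Z\otimes_AK$ is an Enriques
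surface, because the defining conditions are preserved in smooth projective
families. The derivations $\partial/\partial T_n$ extend to $K$. By flat
base-change, $H^1(X,\Theta_{X/K})$ is spanned by Kodaira--Spencer classes, and
$H^2(X,\Theta_{X/K})\neq 0$. This contradicts Proposition \ref{generic}.
\end{proof}

%===========================================================
\section{The miniversal deformation}
\label{Miniversal}

Let $Y$ be an Enriques surface over a perfect field $k$ of characteristic two,
with miniversal formal deformation $\foY\ra\Spf(A)$ over $W$. Put
$R=W[[T_1,\ldots,T_s]]$ with $s=h^1(\Theta_Y)$, and let $\maxid$ be its maximal ideal.
General deformation theory gives a presentation
$$
A=R/I,\qquad I\subset 2R+(T_1,\ldots,T_s)^2,
$$
in which $I$ is generated by $h^2(\Theta_Y)$ elements. As generators one may take
lifts of the coordinates of the obstruction in $H^2(Y,\Theta_Y)\otimes I/\maxid I$
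against extending $\foY$ over $R/\maxid I$. See \cite{Schl}, and the argument for
\cite{De}, Proposition 1.5. We can now prove Schr\"oer's theorem.

\begin{theorem}
\label{main}
The ring $A$ is regular and $W$-flat, and its dimension is $11$ or $12$.
The following four conditions are equivalent:
\begin{enumerate}
\item $Y$ is exceptional or supersingular.
\item $Y$ admits no lifting to $W_2$.
\item $e(A)\geq 2$.
\item $\dim(A)=12$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, then \eqref{numbers} gives $A=W[[T_1,\ldots,T_{10}]]$. This ring is
regular and $W$-flat, with $\dim(A)=11$ and $e(A)=1$, and it maps onto $W_2$.
So (2), (3) and (4) fail as well.

Now assume (1). Then $H^0(Y,\Theta_Y)\neq 0$ by \eqref{numbers}, so (2) holds by
Theorem \ref{no lift}. Furthermore $s=12$, and
$$
A=R/(f),\qquad f=2u+g,
$$
for some $u\in R$ and $g\in(T_1,\ldots,T_{12})^2$. If $u$ were not a unit, the
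constant term of $f$ would lie in $4W$. Then $T_n\mapsto 0$ would define a
homomorphism $A\ra W_2$, and thus a lifting of $Y$. Hence $u$ is a unit.
It follows that $f\in\maxid\smallsetminus\maxid^2$, so $A$ is regular of dimension
$13-1=12$. In this ring we have $2=-g/u\in\maxid_A^2$. This proves (3) and (4).

Being regular, the local ring $A$ is a domain, so it is $W$-flat as soon as
$2\neq 0$ in $A$. If $2=0$, then $A$ is a twelve-dimensional quotient of the
twelve-dimensional domain $k[[T_1,\ldots,T_{12}]]$, hence equal to it.
Proposition \ref{not power series} rules this out.
\end{proof}

%===========================================================
\end{document}
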